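\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical gKdV below the energy space]{The defocusing supercritical generalized KdV equation: An elementary proof of global well-posedness below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equation $\partial_tu+\partial_x^3u-\partial_x(u^{k+1})=0$ on the line, with $k\geq4$ even. We give a short proof of the theorem of Farah, Linares, and Pastor that it is globally well-posed in $H^s(\R)$ for $s>\frac{4(k-1)}{5k}$, and we slightly improve their polynomial bound. The proof uses an explicit modified energy, whose derivative is computed by integration by parts, and one linear Strichartz estimate. It needs no Bourgain spaces, no bilinear estimates, and no case analysis of frequency interactions.
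\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the initial value problem (IVP) for the defocusing generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x(u^{k+1})=0,\quad x\in\R,\ t>0,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $k\geq4$ is even.

We first review the global theory for rough data. In the mass-critical case $k=4$, global solutions in $H^s(\R)$ were constructed by Fonseca, Linares, and Ponce \cite{FoLP} for $s>3/4$, by Farah \cite{Fa} for $s>3/5$, and by Miao, Shao, Wu, and Xu \cite{MSWX} for $s>6/13$. These works treat the focusing equation under a restriction on the mass. Dodson \cite{Do} later proved global well-posedness and scattering in $L^2(\R)$ for the defocusing equation. For even $k>4$, Farah, Linares, and Pastor \cite{FLP} obtained global well-posedness for $s>4(k-1)/(5k)$, and scattering in $H^1(\R)$ is due to Farah, Linares, Pastor, and Visciglia \cite{FLPV}. We know of no improvement of the range in \cite{FLP}, and of no other proof of that result.

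The equation is invariant under $u\mapsto\lambda^{2/k}u(\lambda x,\lambda^3t)$, which preserves the $\dot H^{s_k}$ norm of the data for $s_k=1/2-2/k$. Above this index the local theory was settled by Kenig, Ponce, and Vega \cite{KPV93}.

\begin{theorem}[\cite{KPV93}]\label{local}
Let $k\geq4$ and $s>s_k$. The IVP \eqref{gkdv} is locally well-posed in $H^s(\R)$. In particular, each $u_0\in H^s(\R)$ gives rise to a solution $u\in C([0,T_0];H^s(\R))$, where $T_0>0$ depends only on $k$, $s$, and an upper bound for $\|u_0\|_{H^s}$.
\end{theorem}

Smooth solutions conserve the $L^2$ norm and the energy
$$
E(u)=\int\Big(\frac12(\partial_xu)^2+\frac{u^{k+2}}{k+2}\Big)dx.
$$
Both terms of $E$ are nonnegative, and global existence for $s\geq1$ is a classical consequence (see \cite{KPV93}). Our purpose is to give a simple proof of the main result of \cite{FLP}, which deals with data of infinite energy. We prove it in the following form.

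\begin{theorem}\label{main}
Let $k\geq4$ be even, let $\frac{4(k-1)}{5k}<s<1$, and set
$$
\beta=\frac{(1+4/k)(1-s)}{5s-4(k-1)/k}.
$$
For every $u_0\in H^s(\R)$ the solution given by Theorem \ref{local} exists for all $t\geq0$. For all $T>0$ and $\varepsilon>0$ it obeys
\begin{equation}\label{bound}
\sup_{t\in[0,T]}\|u(t)\|_{H^s}^2\leq C(1+T)^{s\beta+\varepsilon},
\end{equation}
where $C$ depends only on $k$, $s$, $\varepsilon$, and $\|u_0\|_{H^s}$.
\end{theorem}

\begin{remark}
The bound stated in \cite{FLP} has the exponent $\beta+$. It follows from \eqref{bound} because $s<1$. Negative times are covered by the symmetry $u(x,t)\mapsto u(-x,-t)$.
\end{remark}

The argument in \cite{FLP} is the $I$-method of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT1,CKSTT2}. It requires a $(k+1)$-linear estimate in Bourgain spaces, a local theory for the smoothed equation, a bilinear Strichartz estimate, and a case-by-case study of a $(k+2)$-linear and a $(2k+2)$-linear multiplier, partly taken from \cite{Fa}.

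We keep the idea of an almost conserved energy and dispense with these tools. Our smoothing operator is the resolvent $I_N=(1-N^{-2}\partial_x^2)^{-1}$. With this choice $u$ is a differential expression in $v=I_Nu$, so the energy can be differentiated in physical space. Two explicit corrections cancel all terms of degree $k+2$ in which fewer than five factors carry a derivative. The remaining terms are bounded at each fixed time by H\"older's inequality. Dispersion is then needed only to bound an $L^4_tL^\infty_x$ norm, and Theorem \ref{local} is used only to continue the solution once \eqref{bound} is known.

Several ideas are borrowed. Correction terms for modified energies go back to \cite{CKSTT2}. At the $H^2$ level, our first correction appears in Martel \cite{Ma}. Planchon, Tzvetkov, and Visciglia \cite{PTV} constructed energies for periodic gKdV in $H^m$, $m\geq2$ an integer, whose worst error terms have five differentiated factors. Proposition \ref{almost} is a counterpart of their construction below $H^1$. Recovering a Sobolev norm from a family of resolvent quadratic forms is a device of Killip, Vi\c san, and Zhang \cite{KVZ} for integrable equations. We apply the Strichartz estimate on frequency-dependent time intervals as in Koch and Tzvetkov \cite{KT} and Kenig and Koenig \cite{KK}. Molinet, Pilod, and Vento \cite{MPV} combined that technique with modified energies for the modified KdV equation. Our contribution is the functional \eqref{E2} and its use for \eqref{gkdv}.

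Section \ref{prelim} fixes the notation and collects the linear facts we need. In Section \ref{global} we define the modified energy, estimate its increment, and prove Theorem \ref{main}.

\section{Notation and Preliminaries}\label{prelim}

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ if also $B\lesssim A$. The norm of $L^r(\R)$ is $\|\cdot\|_r$, and the Fourier transform is unitary. We put
$$
F(y)=y^{k+1},\qquad G(y)=\frac{y^{k+2}}{k+2}\geq0.
$$
By a \emph{solution} we mean a real-valued $u\in C([0,\tau];H^s(\R))$, with $s>1/2$, such that $u_t+u_{xxx}=F(u)_x$ in the sense of distributions. It then satisfies Duhamel's formula with the group $U(t)=e^{-t\partial_x^3}$.

The letters $L,M,N$ denote numbers in $\{1,2,4,\dots\}$. Let $\sum_LP_L$ be a smooth Littlewood-Paley decomposition of the identity, where $P_1$ localizes to $|\xi|\leq2$ and $P_L$ localizes to $L/2\leq|\xi|\leq2L$ for $L\geq2$. Bernstein's inequalities give $\|P_Lf\|_\infty\lesssim L^{1/2}\|P_Lf\|_2$ and $\|\partial_xP_Lf\|_r\lesssim L\|P_Lf\|_r$.

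Our only dispersive estimate is $\||\partial_x|^{1/4}U(t)f\|_{L^4_tL^\infty_x}\lesssim\|f\|_2$, due to Kenig, Ponce, and Vega \cite{KPV91}. We use it in the form
\begin{equation}\label{str}
\|U(t)P_Lf\|_{L^4_tL^\infty_x}\lesssim L^{-1/4}\|P_Lf\|_2,\qquad L\geq2.
\end{equation}

The operator $I_N=(1-N^{-2}\partial_x^2)^{-1}$ is convolution with $\frac N2e^{-N|x|}$. Hence $I_N$ and $N^{-1}\partial_xI_N$ have norm at most $1$ on every $L^r(\R)$. To a real-valued $f\in H^s(\R)$, $s>1/2$, we associate
\begin{equation}\label{vpq}
v=I_Nf,\qquad p=N^{-1}v_x,\qquad q=N^{-2}v_{xx}=v-f,
\end{equation}
and the two quantities
$$
b_N(f)=\|p\|_\infty+\|q\|_\infty,\qquad Q_N(f)=\int(p^2+q^2)\,dx.
$$
The functions $|v|,|p|,|q|$ are at most $2\|f\|_\infty$. The seminorm $b_N$ satisfies both $b_N(f)\leq3\|f\|_\infty$ and $b_N(f)\leq2N^{-1}\|f_x\|_\infty$, so
\begin{equation}\label{bLP}
b_N(f)\lesssim\sum_L\min\{1,L/N\}\,\|P_Lf\|_\infty.
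\end{equation}

By Plancherel's theorem and the formula for the kernel of $I_N$,
\begin{equation}\label{Q}
\begin{split}
Q_N(f)&=\int\frac{\xi^2}{N^2+\xi^2}|\hat f(\xi)|^2d\xi=\int f\,(f-I_Nf)\,dx\\
&=\frac N4\iint e^{-N|x-y|}\big(f(x)-f(y)\big)^2dx\,dy.
\end{split}
\end{equation}
The last expression and the mean value theorem give
\begin{equation}\label{chain}
Q_N(F(f))\leq(k+1)^2\|f\|_\infty^{2k}\,Q_N(f).
\end{equation}
The first expression gives
\begin{equation}\label{QLP}
\|P_Lf\|_2\lesssim\frac NL\,Q_N(f)^{1/2},\qquad 2\leq L\leq N.
\end{equation}
For $s<1$ it also gives, on summing geometric series,
\begin{equation}\label{Qsum}
\sum_{M\geq N}M^{2s}Q_M(f)\sim\int\xi^2(N+|\xi|)^{2s-2}|\hat f(\xi)|^2d\xi,
\end{equation}
with constants depending only on $s$.

\section{Global well-posedness in $H^s$, $s<1$}\label{global}

\subsection{Modified energy functional}
In the notation \eqref{vpq}, define
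\begin{align}
E_N(f)&=\frac{N^2}2Q_N(f)+\int G(v)\,dx=E(v)+\frac1{2N^2}\|v_{xx}\|_2^2,\label{E1}\\
\cE_N(f)&=E_N(f)+\int\Big(\frac16F'(v)p^2-\frac1{72}F'''(v)p^4\Big)dx.\label{E2}
\end{align}
The first functional is nonnegative, and the second is the one that is almost conserved. Their difference is $O(\|f\|_\infty^kQ_N(f))$, so
\begin{equation}\label{close}
|\cE_N(f)-E_N(f)|\lesssim N^{-2}\|f\|_\infty^k\,E_N(f).
\end{equation}

\subsection{Almost conservation law}

\begin{proposition}\label{almost}
Let $u$ be a solution on $[0,\tau]$, and put $a(t)=\|u(t)\|_\infty$ and $b(t)=b_N(u(t))$. Then, for $0\leq t\leq\tau$, we have $\|u(t)\|_2=\|u(0)\|_2$ and
\begin{equation}\label{incr}
|\cE_N(u(t))-\cE_N(u(0))|\lesssim\int_0^t\big(Na^{k-3}b^3+N^{-1}a^{2k-1}b\big)E_N(u)\,dt'.
\end{equation}
The implicit constant depends only on $k$.
\end{proposition}

\begin{proof}
We pass from $u$ to the solution $N^{-2/k}u(x/N,t/N^3)$ and from the parameter $N$ to $1$. This multiplies $a$ and $b$ by $N^{-2/k}$, both energies by $N^{-1-4/k}$, and time by $N^3$. The inequality \eqref{incr} is unchanged, so we may take $N=1$ and omit the subscript. Thus
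$$
v_x=p,\qquad p_x=q,\qquad u=v-q.
$$
When no argument is shown, $F$ and its derivatives are evaluated at $v$. Until Step 4 we assume that $u$ is $C^1$ in time with values in every $H^m(\R)$.

Write $Y\equiv Z$ if $|Y-Z|\lesssim(a^{k-3}b^3+a^{2k-1}b)\,Q(u)$. Since $Q(u)\leq2E_1(u)$, it suffices to show that $\frac d{dt}\cE(u)\equiv0$. Note that the integral of a monomial in $v,p,q$ is $\equiv0$ in each of the following situations:
\begin{itemize}
\item[(a)] the degree is $k+2$, and at least five factors are $p$ or $q$;
\item[(b)] the degree is $2k+2$, and at least three factors are $p$ or $q$.
\end{itemize}
To see this, put two of those factors in $L^2$, bound three more (in (a)) or one more (in (b)) by $b$, and bound all other factors by $2a$.

\medskip\noindent\textbf{Step 1: The quadratic part.}
By \eqref{Q}, $\frac12\frac d{dt}Q(u)=\int(u-v)u_t$. The linear term of the equation contributes nothing, because $(1-I)\partial_x^3$ is skew-adjoint. As $\int uF(u)_x=0$, we are left with
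$$
\frac12\frac d{dt}Q(u)=-\int v\,F(u)_x=\int p\,F(v-q).
$$
Expand in powers of $q$. Using $\int pF(v)=0$ and (a), we find
\begin{equation}\label{quad}
\frac12\frac d{dt}Q(u)\equiv\int\Big(-F'pq+\frac12F''pq^2-\frac16F'''pq^3\Big).
\end{equation}

\medskip\noindent\textbf{Step 2: The equation for $v$.}
Let
$$
R=F(u)-(1-\partial_x^2)F(v)=F(v-q)-F(v)+F'q+F''p^2.
$$
Taylor's formula shows that $\|R\|_1\lesssim a^{k-1}Q(u)$. Since $I(F(u))=F(v)+IR$, applying $I$ to the equation gives
\begin{equation}\label{veq}
v_t=-q_x+F'p+\partial_xIR.
\end{equation}

\medskip\noindent\textbf{Step 3: The remaining part.}
One integration by parts gives
$$
\frac d{dt}\int\Big(G(v)+\frac16F'p^2-\frac1{72}F'''p^4\Big)=\int Wv_t,
$$
where $W=W_0+W_1q$ and
$$
W_0=F-\frac16F''p^2+\frac1{24}F^{(4)}p^4,\qquad W_1=-\frac13F'+\frac16F'''p^2.
$$
We insert the three terms of \eqref{veq} in turn. For the first,
\begin{align*}
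-\int Wq_x&=\int\Big(q\,\partial_xW_0+\frac12q^2\,\partial_xW_1\Big)\\
&=\int\Big(F'pq-\frac12F''pq^2+\frac16F'''pq^3\Big)\\
&\quad+\int\Big(-\frac16F'''p^3q+\frac14F^{(4)}p^3q^2+\frac1{24}F^{(5)}p^5q\Big).
\end{align*}
The first of these two integrals cancels the right side of \eqref{quad}. The second is $\equiv0$ by (a), because $\int F'''p^3q=-\frac14\int F^{(4)}p^5$.

For the second term of \eqref{veq}, we use $\int FF'p=0$ and (b):
$$
\int WF'p\equiv-\frac13\int(F')^2pq=\frac13\int F'F''p^3\equiv0.
$$

For the third, we have $\|F'p\|_\infty+\|W-F\|_\infty\lesssim a^kb$, while $IR$ and $\partial_xIR$ are $O(a^{k-1}Q(u))$ in $L^1$. Hence
$$
\int W\,\partial_xIR=-\int F'p\,IR+\int(W-F)\,\partial_xIR\equiv0.
$$
This proves that $\frac d{dt}\cE(u)\equiv0$.

\medskip\noindent\textbf{Step 4: Rough solutions.}
For a general solution let $u_n=\sum_{L\leq n}P_Lu$. It has the regularity assumed above, and
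$$
\partial_tu_n+\partial_x^3u_n=\partial_xF(u_n)+\partial_xe_n,\qquad e_n=\sum_{L\leq n}P_LF(u)-F(u_n).
$$
Since $H^s$ is an algebra, $u_n\to u$ and $e_n\to0$ in $C([0,\tau];H^s)$. When Steps 1--3 are applied to $u_n$, the only new term in $\frac d{dt}\cE(u_n)$ is $\int(IW-q)\,\partial_xe_n$, with $W$ and $q$ formed from $u_n$. This term tends to $0$ uniformly in time, because $IW-q$ is bounded in $H^s$ and $\partial_xe_n\to0$ in $H^{s-1}\subset H^{-s}$. All quantities in \eqref{incr} are continuous on $H^s$, so \eqref{incr} follows as $n\to\infty$. In the same way $\frac d{dt}\|u_n\|_2^2=2\int u_n\partial_xe_n\to0$, and so the $L^2$ norm is conserved.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $k$ and $s$ as in the theorem, and let $\|u_0\|_{H^s}\leq\rho$. From here on, constants may depend on $k$, $s$, and $\rho$. Set
$$
\sigma=1-s,\qquad\gamma=2-\frac{10k\sigma}{k+4}.
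$$
The hypothesis $s>4(k-1)/(5k)$ says exactly that $\gamma>0$, and it implies $s>3/5$. Also $\beta=2\sigma/\gamma$.

We control all scales above $N$ at once by means of
$$
X_N(f)=\sum_{M\geq N}M^{-2\sigma}E_M(f).
$$
By \eqref{Qsum} and the bound $\int G(I_Mf)\leq\int G(f)\lesssim\|f\|_{H^s}^{k+2}$, the functional $X_N$ is continuous on $H^s(\R)$, and $X_N(u_0)\leq K$ for some $K=K(k,s,\rho)\geq1$ independent of $N$.

\begin{proposition}\label{apriori}
There is $\delta=\delta(k,s,\rho)>0$ with the following property. Suppose that $T\geq1$, $N\geq2$, and
\begin{equation}\label{NT}
TN^{-\gamma}(\log N)^3\leq\delta.
\end{equation}
If $\tau\leq T$ and $u\in C([0,\tau];H^s(\R))$ is a solution with $u(0)=u_0$, then $X_N(u(t))\leq6K$ for all $t\in[0,\tau]$.
\end{proposition}

\begin{proof}
By a continuity argument, we may assume that $X_N(u(t))\leq7K$ on $[0,\tau]$. Then
\begin{equation}\label{boot}
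E_M(u(t))\lesssim M^{2\sigma}\quad\text{and}\quad Q_M(u(t))\lesssim M^{-2s}\qquad\text{for }M\geq N.
\end{equation}
Put
$$
A=N^{4\sigma/(k+4)},\qquad c_L=L^{-1}\max\{L,N\}^{\sigma}.
$$

\medskip\noindent\textbf{Step 1: Bounds at fixed time.}
For $L\geq2$, we use \eqref{chain}, \eqref{QLP}, and \eqref{boot} at the scale $\max\{L,N\}$ to obtain
\begin{equation}\label{pieces}
\|P_Lu\|_2\lesssim c_L,\qquad\|P_LF(u)\|_2\lesssim\|u\|_\infty^k\,c_L.
\end{equation}
The first bound also holds for $L=1$, by conservation of the $L^2$ norm. For $v=I_Nu$, the fundamental theorem of calculus and the Cauchy-Schwarz inequality give
$$
\|v\|_\infty^{(k+4)/2}\lesssim\int|v|^{(k+2)/2}|v_x|\lesssim E_N(u)\lesssim N^{2\sigma}.
$$
By \eqref{bLP} and Bernstein's inequality,
$$
\|u-v\|_\infty\leq b_N(u)\lesssim\sum_L\min\{1,L/N\}L^{1/2}c_L\lesssim N^{1/2-s}\leq1.
$$
Therefore
\begin{equation}\label{sup}
\|u(t)\|_\infty\lesssim A,\qquad t\in[0,\tau].
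\end{equation}
Since $N^{-2}A^k\leq N^{-\gamma}\lesssim\delta$, for small $\delta$ it follows from \eqref{close} that
\begin{equation}\label{equiv}
\tfrac12E_M(u(t))\leq\cE_M(u(t))\leq\tfrac32E_M(u(t)),\qquad M\geq N,\quad t\in[0,\tau].
\end{equation}

\medskip\noindent\textbf{Step 2: A space-time bound.}
Let $L\geq2$. Divide $[0,\tau]$ into at most $2TLA^k$ intervals of length at most $(LA^k)^{-1}$. On such an interval $J=[t_0,t_1]$, Duhamel's formula, Minkowski's inequality, \eqref{str}, \eqref{pieces}, and \eqref{sup} yield
$$
\|P_Lu\|_{L^4(J;L^\infty)}\lesssim L^{-1/4}\Big(\|P_Lu(t_0)\|_2+L\int_J\|P_LF(u)\|_2\,dt\Big)\lesssim L^{-1/4}c_L.
$$
Adding fourth powers, we get
$$
\|P_Lu\|_{L^4([0,\tau];L^\infty)}\lesssim(TA^k)^{1/4}c_L.
$$
For $L=1$ the same bound follows from Bernstein's inequality. Hence, by \eqref{bLP}, for every $M\geq N$,
\begin{equation}\label{b4}
\|b_M(u)\|_{L^4(0,\tau)}\lesssim(TA^k)^{1/4}\sum_L\min\{1,L/M\}c_L\lesssim(TA^k)^{1/4}M^{-s}\log N.
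\end{equation}
Here each term with $L\leq N$ equals $M^{-1}N^\sigma\leq M^{-s}$, and the terms with $L>N$ decay geometrically away from $L=M$.

\medskip\noindent\textbf{Step 3: Closing the argument.}
Fix $M\geq N$, and write $a=\|u\|_\infty$ and $b=b_M(u)$. By \eqref{sup}, \eqref{b4}, and H\"older's inequality in time,
\begin{multline*}
\int_0^\tau\big(Ma^{k-3}b^3+M^{-1}a^{2k-1}b\big)dt\\
\lesssim T(\log N)^3\big(M^{1-3s}A^{(7k-12)/4}+M^{-1-s}A^{(9k-4)/4}\big).
\end{multline*}
Both terms in the last parentheses decrease with $M$. At $M=N$ both are equal to $N^{-\gamma}$, because
$$
3+\frac{7k-12}{k+4}=1+\frac{9k-4}{k+4}=\frac{10k}{k+4}.
$$
By \eqref{NT} the integral is therefore $O(\delta)$, uniformly in $M$. Let $S_M$ be the supremum of $E_M(u(t))$ over $[0,\tau]$, which is finite. Proposition \ref{almost} and \eqref{equiv} give
$$
\tfrac12S_M\leq\tfrac32E_M(u_0)+C\delta S_M.
$$
If $C\delta\leq1/4$, then $S_M\leq6E_M(u_0)$. Multiplying by $M^{-2\sigma}$ and summing over $M\geq N$, we conclude that $X_N(u(t))\leq6X_N(u_0)\leq6K$.
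\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $T\geq1$. Given $\varepsilon>0$, choose $N\geq2$ satisfying \eqref{NT} with $N\leq C_\varepsilon T^{1/\gamma+\varepsilon}$. Let $t\leq T$ be any time up to which the solution exists. By Proposition \ref{apriori} and \eqref{Qsum},
$$
\int_{|\xi|>N}|\xi|^{2s}|\hat u(\xi,t)|^2d\xi\lesssim1,\qquad\int_{|\xi|\leq N}\xi^2|\hat u(\xi,t)|^2d\xi\lesssim N^{2\sigma}.
$$
Interpolating the second bound with the conserved $L^2$ norm, and using $2s\sigma\leq1$, we obtain
$$
\|u(t)\|_{H^s}^2\lesssim N^{2s\sigma}\leq C_\varepsilon T^{s\beta+\varepsilon}.
$$
The existence time in Theorem \ref{local} thus stays bounded below, so the solution reaches time $T$ and satisfies \eqref{bound}.
\end{proof}

\begin{remark}
In \cite{FLP} the solution is first rescaled so that its modified energy is of size one. For $k>4$ this makes the $L^2$ norm large, which has to be taken into account in a local theory based on the full $H^1$ norm of $I_Nu$. The issue does not arise here, since Proposition \ref{almost} is scale invariant and \eqref{sup} is drawn from the potential energy. The latter step depends on the sign of $G$, so the proof of Theorem \ref{main} does not carry over to the focusing equation or to odd $k$.
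\end{remark}

\end{document}
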